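# Private Information Retrieval over Noisy Links: The Multiround Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** A user retrieves one of $K$ files from $N$ servers, any $T$ of which may collude, without revealing which file it wants. Interaction is known not to increase the capacity of noiseless links, and for identical noisy links with one round of queries, separating retrieval from channel coding is optimal. We study interaction and noise together and show that separation then fails. For every memoryless link, the retrieval rate with many files is at most $N/(N+T)$ times the Shannon capacity. This fraction is attained per unit cost on every link with a free input letter. In particular, perfectly private retrieval from a *single* server over a Gaussian link needs at most twice the Shannon energy per bit, for any number of files, and the factor two is optimal as $K\to\infty$. For Rayleigh fading links with sufficiently large transmit arrays, we determine the degrees of freedom for every $K$: they equal the noiseless retrieval capacity with $N+T$ servers. For a single server with $M$ antennas and $K/M\to\beta$, the degrees of freedom tend to $1/(1+\max\{1,\beta\})$. All converses allow nonlinear codes and any number of rounds.

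## I. Introduction

Much of the data that users request is public, while the identity of the requested item is sensitive. A standard framework for hiding that identity is private information retrieval (PIR), introduced by Chor, Goldreich, Kushilevitz and Sudan [1]. They showed that a user of a single, computationally unbounded server must download the whole library. With $K$ long files replicated on $N$ servers, any $T$ of which may collude, Sun and Jafar [2], [3] found the largest ratio of file size to download to be

$$
C_0(N,T,K)=\Big(1+\frac TN+\dots+\frac{T^{K-1}}{N^{K-1}}\Big)^{-1}. \tag{1}
$$

For a single server this is $1/K$.

Two later results suggest that (1) is robust. Sun and Jafar [4] proved that it is unchanged when queries may depend on earlier answers. Banawan and Ulukus [5] asked whether retrieval can be separated from channel coding when the answers cross noisy links. For one round of queries and $T=1$, their bounds depend on the links only through their capacities, and for identical links they give (1) times the link capacity. Gains over separation have been found when the answers of several servers mix in a multiple-access channel [5]–[7]. To our knowledge, the limits of interactive retrieval over separate noisy links have remained undetermined.

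In this paper we determine these limits in the wideband regime with many files, and in the high signal-to-noise ratio (SNR) regime with large arrays. In both, the answer is (1) with $N$ replaced by $N+T$. The reason is that a server knows what it sent but not what the user received. A noisy transmission can therefore serve as the answer to a random query that no server has seen, and later queries can be matched to it.

We first develop an upper bound that holds for every memoryless link. We then match it per unit cost, for many files, with a scheme based on pulse-position modulation. Finally we treat fading links, where a sharper converse gives the degrees of freedom for each $K$, and we find how the array must scale with the library.

Several ingredients have precedents. Noise has been used as a cryptographic resource since [8]. Retrieval using a hint hidden from the server appears in [9], where another server supplies the hint, and in [10], where the user holds it in advance. Here it is obtained through the channel and its cost is counted. The analogy between fading coefficients and queries is from [11], and reporting past fading to a transmitter is the mechanism of [12].

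Our converses give the user the outputs of a fictitious eavesdropper, as in the genie-aided wiretap bound of Khisti and Wornell [13]. They combine this with an accounting of secrecy created and spent, related to that of [14] for erasure channels. Our Lemma 3 extends the aligned-images bound of [15] and the least-alignment lemma of [16] to arbitrary feedback.

Section II collects notation and Section III gives the model. Section IV states the results. Section V derives the general upper bound, Section VI the capacity per unit cost, Section VII the fading results, and Section VIII the scaling law. Section IX concludes, and the Appendix proves Lemma 3.

## II. Notation

Logarithms are natural. We write $[K]=\{1,\dots,K\}$, $X^t=(X_1,\dots,X_t)$ and $W_{\mathcal D}=(W_k)_{k\in\mathcal D}$. The symbols $H$, $h$, $I$ and $D(\cdot\|\cdot)$ denote entropy, differential entropy, mutual information and divergence. The circularly symmetric complex Gaussian law is $\mathcal{CN}$, and $\mathbb Z[\mathrm j]$ is the set of Gaussian integers.

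### A. Preliminaries: Repeated Observations

We use three standard facts; see, e.g., [17].

**Fact 1.** If $S\leftrightarrow X\leftrightarrow Y$ is a Markov chain and $S'$ is a function of $S$, then $I(X;Y|S)\le I(X;Y|S')$.

**Fact 2.** If $Y_1,Y_2,\dots$ are drawn independently from $p(\cdot|X)$ given $(X,S)$, then $I(X;Y^m|S)/m$ is nonincreasing in $m$.

Fact 2 holds because the increments $I(X;Y_{m+1}|S,Y^m)$ are nonincreasing, by Fact 1.

**Fact 3 (Stein's lemma).** If $D_1=D(p_1\|p_0)<\infty$ and $\delta>0$, there are sets $\mathcal A_\ell$ with $p_1^{\otimes\ell}(\mathcal A_\ell)\to1$ and $p_0^{\otimes \ell}(\mathcal A_\ell)\le e^{-\ell(D_1-\delta)}$ for all large $\ell$.

## III. Channel and System Model

Each of $N$ servers stores $K\ge2$ independent files $W=(W_1,\dots,W_K)$, each uniform on a set of size $e^L$. Server $i$ has a random seed $R_i$. The seeds may be correlated with each other, but are independent of $W$. We write $A=(W,R_1,\dots,R_N)$. The user wants $W_\theta$ and has a seed $U$ independent of $A$.

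There are $n$ time slots, and slot $t$ is assigned in advance to a server $s(t)$. Let $B_t=(U,Y^t)$ be the user's knowledge after slot $t$. In slot $t$:

1. The user sends server $s(t)$ a query $Q_t$, which is a function of $\theta$ and $B_{t-1}$.
2. The server chooses $X_t$ as a function of $W$, its seed, and the queries it has received.
3. The user observes $Y_t\sim p(\cdot|X_t)$ through a memoryless channel.

As in [2]–[5], queries are noiseless and are not charged. At the end the user estimates $W_\theta$ from $B_n$, with error probability at most $\varepsilon$ for each $\theta$.

Fix $1\le T\le N$ and put $\tau=T/N$. A *coalition* is a set $\mathcal T$ of $T$ servers. Its slots are $\mathcal S=\{t:s(t)\in\mathcal T\}$, and its data are $A_{\mathcal T}=(W,R_{\mathcal T})$.

**Definition 1 (Privacy).** A protocol is private if, for every coalition, the law of $(A_{\mathcal T},Q_{\mathcal S})$ does not depend on $\theta$.

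The single-server problem is $N=T=1$.

Inputs have a cost $c(x)\ge0$. The cost $\Gamma$ of a protocol is the maximum over $\theta$ of $\mathbb E\sum_t c(X_t)$.

**Definition 2 (Capacities).** Consider sequences of private protocols with $L\to\infty$ and $\varepsilon\to0$. The capacity $C_{\rm PIR}(P)$ is the supremum of $\liminf L/n$ subject to $\Gamma\le nP$. The capacity per unit cost $\tilde C_{\rm PIR}$ is the supremum of $\liminf L/\Gamma$, with $n$ unrestricted.

Without privacy, the first quantity is $C(P)=\sup\{I(X;Y):\mathbb E\,c(X)\le P\}$. When some letter $x_0$ has $c(x_0)=0$, the second is [18]

$$
\tilde C=\sup_x\frac{D\big(p(\cdot|x)\,\|\,p(\cdot|x_0)\big)}{c(x)},
$$

with $0/0=0$. We assume these are finite wherever they appear.

The *fading link* has $M$ transmit antennas, input $X_t\in\mathbb C^M$, cost $\|X_t\|^2$, and output

$$
Y_t=(\mathbf h_t,y_t),\qquad y_t=\mathbf h_t^{\mathsf T}X_t+\zeta_t. \tag{2}
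$$

Here $\mathbf h_t\sim\mathcal{CN}(0,\mathbf I)$ and $\zeta_t\sim\mathcal{CN}(0,1)$ are independent of each other and across slots. Only the user observes the fading. The degrees of freedom are $d_{\rm PIR}=\limsup_{P\to\infty}C_{\rm PIR}(P)/\log P$. Our lower bounds also hold for the limit inferior.

## IV. Main Results

### A. Upper Bound on Achievable Rates

Define

$$
\gamma_K=\max_{m\in\{1,2,\dots\}}\frac{m(K-1)}{(m+1)(K+m)}.
$$

Then $\gamma_K<1$, and the choice $m=\lceil\sqrt K\rceil$ gives $\gamma_K\ge1-3/\sqrt K$. The following bound is derived in Section V.

**Theorem 1.** For every memoryless link,

$$
C_{\rm PIR}(P)\le\frac{C(P)}{1+\tau\gamma_K}.
$$

If there is a free letter, then also $\tilde C_{\rm PIR}\le\tilde C/(1+\tau\gamma_K)$.

Thus no link allows a fraction above $N/(N+T)$ when there are many files. For comparison, (1) tends to $(N-T)/N$.

### B. Capacity per Unit Cost

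The limiting fraction is achievable, as we show in Section VI.

**Theorem 2.** For every memoryless link with a free letter and every $K$,

$$
\tilde C_{\rm PIR}\ge\frac{N}{N+T}\,\tilde C .
$$

One adaptive round of queries suffices. Consequently,

$$
\lim_{K\to\infty}\tilde C_{\rm PIR}=\frac N{N+T}\,\tilde C .
$$

For additive white Gaussian noise of variance $N_0$ per complex symbol, $\tilde C=1/N_0$. Theorems 1 and 2 then give the following.

**Corollary 1.** The minimum energy per privately retrieved bit on the Gaussian link satisfies

$$
(1+\tau\gamma_K)\log2\le E_b/N_0\le(1+\tau)\log2 .
$$

Separation requires $(1+\tau+\dots+\tau^{K-1})\log2$, which is strictly larger for all $K\ge3$. For a single server it requires $K\log2$, whereas interaction requires at most $2\log 2$.

### C. Degrees of Freedom in Fading

With fading we obtain an answer for each $K$. Let

$$
\rho=\frac{T}{N+T},\qquad d^*=C_0(N+T,T,K)=\frac{1}{1+\rho+\dots+\rho^{K-1}} .
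$$

The next theorem is proved in Section VII.

**Theorem 3.** For the fading link and every $M$, we have $d_{\rm PIR}\le d^*$. Moreover:

(a) If $T=1$ and $M\ge K(N+1)^K$, then $d_{\rm PIR}=d^*$.

(b) For every $T$, with $\kappa=\lfloor M/K\rfloor$,

$$
d_{\rm PIR}\ge\frac{\kappa}{\kappa+2(N+T)^K}\,d^* .
$$

Hence $d_{\rm PIR}\to d^*$ as $M\to\infty$.

In particular, one server with enough antennas has $d_{\rm PIR}=1/(2-2^{1-K})$. This is the noiseless capacity of two noncolluding servers.

### D. Example

Consider one server with $M=K$ antennas, and let $x_k$ be a coded symbol of file $k$. In the first slot the server sends $x_k$ on antenna $k$, so the user observes $\sum_kh_kx_k$ in noise.

The user then reports the fading vector with the sign of $h_\theta$ reversed. The reported vector $\tilde{\mathbf h}$ is $\mathcal{CN}(0,\mathbf I)$ for every $\theta$, so it reveals nothing. In the second slot the server sends $\sum_k\tilde h_kx_k$. Subtracting, the user obtains $2h_\theta x_\theta$ in noise. This gives $1/2$ degree of freedom, against $1/K$ for separation.

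On the single-antenna Gaussian link, take one server and $K=10^4$. Corollary 1 places the energy per bit between $1.98$ and $2$ times the Shannon limit. Separation requires $10^4$ times that limit.

### E. Scaling Law in the Large System Limit

Our last result, derived in Section VIII, describes smaller arrays.

**Theorem 4.** For one server and the fading link with $M\le K$,

$$
\frac{M}{K+M}\le d_{\rm PIR}\le\frac{M}{K+M-1}.
$$

If $K,M\to\infty$ with $K/M\to\beta\in[0,\infty)$, then $d_{\rm PIR}\to1/(1+\max\{1,\beta\})$.

So the rate stays bounded away from zero exactly when the array grows in proportion to the library. Antennas beyond one per file bring no asymptotic gain.

## V. Upper Bound Derivation

Fix a private protocol, an index $\theta$, a coalition $\mathcal T$ and an integer $m\ge1$. We introduce a *virtual receiver* that does not affect the protocol. For $t\in\mathcal S$ it observes $Z_t$, which consists of $m$ fresh independent outputs of the channel with input $X_t$. For $t\notin\mathcal S$ we let $Z_t$ be empty. It also sees the coalition's queries, so its view is

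$$
V=(Q_{\mathcal S},Z^n).
$$

The inputs $X_{\mathcal S}$ are functions of $(A_{\mathcal T},Q_{\mathcal S})$. Therefore, by privacy, *the law of $(A_{\mathcal T},V)$ does not depend on $\theta$.* We write $Q^t_{\mathcal S}$ for the coalition's queries up to and including slot $t$.

For $\mathcal D\subseteq[K]$ define

$$
i_t(\mathcal D)=I(X_t;Y_t|B_{t-1},W_{\mathcal D}),\qquad J_\theta(\mathcal D)=I(A;B_n|W_{\mathcal D}).
$$

The input $X_t$ is a function of $(A,B_{t-1})$ and the channel is memoryless. So the chain rule gives

$$
J_\theta(\mathcal D)=\sum_{t=1}^ni_t(\mathcal D). \tag{3}
$$

By Fact 1, $i_t(\emptyset)\le I(X_t;Y_t)$. Using the concavity of $C(\cdot)$ and the inequality $I(X;Y)\le\mathbb E\,D(p(\cdot|X)\|p(\cdot|x_0))$, we obtain

$$
J_\theta(\emptyset)\le nC(P),\qquad J_\theta(\emptyset)\le\tilde C\,\Gamma, \tag{4}
$$

in the two respective settings. Put $L'=(1-\varepsilon)L-\log2$. For $\theta\notin\mathcal D$, Fano's inequality gives

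$$
J_\theta(\mathcal D)-J_\theta(\mathcal D\cup\{\theta\})=I(W_\theta;B_n|W_{\mathcal D})\ge L'. \tag{5}
$$

The first lemma bounds the information of the virtual receiver by that of the user. It also shows that all the quantities below are finite.

**Lemma 1.** For every $\mathcal D$,

$$
I(A_{\mathcal T};V|W_{\mathcal D})\le I(A;B_n,Z^n|W_{\mathcal D})\le J_\theta(\mathcal D)+m\sum_{t\in\mathcal S}i_t(\mathcal D).
$$

*Proof.* The first inequality holds because $V$ is a function of $(B_n,Z^n)$. As in (3),

$$
I(A;B_n,Z^n|W_{\mathcal D})=\sum_tI(X_t;Y_t,Z_t|B_{t-1},Z^{t-1},W_{\mathcal D}). \tag{6}
$$

By Fact 1 we may drop $Z^{t-1}$ from the conditioning. By Fact 2, the $t$th term is then at most $(m+1)i_t(\mathcal D)$ for $t\in\mathcal S$. For $t\notin\mathcal S$ it is at most $i_t(\mathcal D)$. ∎

The second lemma bounds what the user receives from the coalition. Let $v_{\mathcal T}=I(A_{\mathcal T};V)$.

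**Lemma 2.** We have

$$
\sum_{t\in\mathcal S}i_t(\emptyset)\le J_\theta(\{\theta\})+\frac{v_{\mathcal T}}{m}+I(W_\theta;V).
$$

*Proof.* Subtracting (3) from (6), with $\mathcal D=\emptyset$, gives

$$
I(A;Z^n|B_n)=\sum_t\big[I(X_t;Y_t,Z_t|B_{t-1},Z^{t-1})-i_t(\emptyset)\big].
$$

The terms with $t\notin\mathcal S$ are nonpositive by Fact 1. For $t\in\mathcal S$,

$$
\begin{aligned}
I(X_t;Y_t,Z_t|B_{t-1},Z^{t-1})&\le I(X_t;Y_t,Z_t|Q^t_{\mathcal S},Z^{t-1})\\
&\le\frac{m+1}{m}\,I(X_t;Z_t|Q^t_{\mathcal S},Z^{t-1})\\
&=\frac{m+1}{m}\,I(A_{\mathcal T};Z_t|Q^t_{\mathcal S},Z^{t-1}).
\end{aligned}
$$

The first step uses Fact 1 and the second uses Fact 2. The last holds because $X_t$ is a function of $(A_{\mathcal T},Q_{\mathcal S}^t)$. By the chain rule, the final mutual informations sum to at most $v_{\mathcal T}$. Hence

$$
I(A;Z^n|B_n)\le\Big(1+\frac1m\Big)v_{\mathcal T}-\sum_{t\in\mathcal S}i_t(\emptyset). \tag{7}
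$$

In the other direction, since $W_\theta$ is part of both $A$ and $A_{\mathcal T}$,

$$
\begin{aligned}
I(A;Z^n|B_n)&\ge I(A;Z^n|B_n,W_\theta)\\
&=I(A;B_n,Z^n|W_\theta)-J_\theta(\{\theta\})\\
&\ge v_{\mathcal T}-I(W_\theta;V)-J_\theta(\{\theta\}).
\end{aligned}
$$

Combining this with (7) proves the lemma. ∎

*Proof of Theorem 1.* The law of $(A_{\mathcal T},V)$ is the same for all $\theta$, and the files are independent. Therefore

$$
\sum_{\theta}I(W_\theta;V)\le I(W;V)\le v_{\mathcal T}. \tag{8}
$$

Average over $\theta$ and $\mathcal T$, both uniform. Each slot belongs to $\mathcal S$ with probability $\tau$. Let $\bar I$, $\bar J$ and $\bar v$ be the averages of $J_\theta(\emptyset)$, $J_\theta(\{\theta\})$ and $v_{\mathcal T}$. Lemma 2 and (8) give

$$
\tau\bar I\le\bar J+\Big(\frac1m+\frac1K\Big)\bar v .
$$

Lemma 1 with $\mathcal D=\{\theta\}$, together with (8), gives

$$
\Big(1-\frac1K\Big)\bar v\le(1+m\tau)\bar J .
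$$

Eliminating $\bar v$,

$$
\tau(\bar I-\bar J)\le\Big[1-\tau+\frac{(K+m)(1+m\tau)}{m(K-1)}\Big]\bar J=\frac{(m+1)(K+m\tau)}{m(K-1)}\,\bar J .
$$

Since $\tau\le1$, optimizing over $m$ yields $\bar J\ge\tau\gamma_K(\bar I-\bar J)$. By (5), $\bar I-\bar J\ge L'$. Thus $\bar I\ge(1+\tau\gamma_K)L'$, and (4) completes the proof. ∎

## VI. Capacity per Unit Cost Derivation

The limit in Theorem 2 follows from Theorem 1 once we prove achievability. The scheme has the servers evaluate a random table on the library. Random tables of this kind are used with trusted preprocessing in [19]; here channel noise supplies them.

Assume $\tilde C>0$. Choose $x$ with $D_1=D(p(\cdot|x)\|p(\cdot|x_0))>0$, and fix $0<\delta<D_1/2$. A *block* consists of $\ell$ slots. It is *on* if all its inputs equal $x$, and *off* if all equal $x_0$. Let $q$ be a prime with

$$
e^{\ell(D_1-2\delta)}\le q\le2e^{\ell(D_1-2\delta)} .
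$$

Take $\mathcal A_\ell$ from Fact 3, and let $\alpha$ be the probability that the output of an off block lies in $\mathcal A_\ell$. Then $q\alpha\to0$. Take $\ell$ large enough that $q>N$ and $q\alpha\le1$.

The user gives each received block a label in $\mathbb F_q$. An output in $\mathcal A_\ell$ gets label $0$. Any other output gets a random label, equal to each nonzero value with probability $1/(q(1-\alpha))$ and to $0$ otherwise. The label of an off block is then *exactly* uniform. The label of an on block is $0$ with probability $1-o(1)$.

Let $W_k=(W_{k,1},\dots,W_{k,N})\in\mathbb F_q^N$, so that the library $W$ is an element of $\Omega=\mathbb F_q^{KN}$.

*Phase 1.* Repeat the following for $j=1,\dots,T$. Server 1 sends one block for each $w\in\Omega$, and only the block $w=W$ is on. Let $\xi_j(w)$ be the label of block $w$. The user draws a uniform $\sigma_j\in\mathbb F_q$ and forms the table

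$$
\eta_j(w)=\xi_j(w)+\sigma_j,\qquad w\in\Omega .
$$

*Phase 2.* The user sends server $i$ the table

$$
g_i(w)=w_{\theta,i}+\sum_{j=1}^Ti^{\,j-1}\eta_j(w),\qquad w\in\Omega. \tag{9}
$$

Server $i$ sends $q$ blocks indexed by $\mathbb F_q$, and only block $g_i(W)$ is on.

*Privacy.* Condition on $W$. The labels $\xi_j(w)$ with $w\ne W$ are independent and uniform, and are independent of $(\xi_j(W),\sigma_j)$. Also $\eta_j(W)$ is uniform because of $\sigma_j$. Hence $\eta_1,\dots,\eta_T$ are independent uniform tables. Any $T$ rows of the Vandermonde matrix $[i^{\,j-1}]$ are linearly independent. So any $T$ of the tables (9) are independent and uniform, for every $W$ and every $\theta$.

*Reliability.* The user decodes $g_i(W)$ as the unique Phase 2 block of server $i$ whose output lies in $\mathcal A_\ell$. This fails with probability at most $o(1)+q\alpha$. With probability $1-o(1)$, we also have $\eta_j(W)=\sigma_j$ for all $j$. In that case

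$$
W_{\theta,i}=g_i(W)-\sum_ji^{\,j-1}\sigma_j .
$$

*Cost.* Exactly $N+T$ blocks are on. Therefore

$$
\frac L\Gamma=\frac{N\log q}{(N+T)\,\ell\,c(x)}\ge\frac{N}{N+T}\cdot\frac{D_1-2\delta}{c(x)} .
$$

Letting $\delta\to0$ and optimizing over $x$ proves Theorem 2. ∎

## VII. Fading Channel Analysis

### A. Proof of the Upper Bound in Theorem 3

On the fading link, Lemma 2 can be replaced by a sharper statement, which is proved in the Appendix. It says that a single-antenna virtual receiver learns essentially as much as the user obtains from the coalition.

**Lemma 3.** For the fading link with $\Gamma\le nP$ and $m=1$, and for all $\theta$, $\mathcal T$ and $\mathcal D$,

$$
\sum_{t\in\mathcal S}i_t(\mathcal D)\le I(A_{\mathcal T};V|W_{\mathcal D})+n\,\delta(P).
$$

Here $\delta(P)=O(\log\log P)$ depends only on $P$ and $M$.

The mutual information on the right does not depend on the desired index. We may therefore bound it by applying Lemma 1 with another index $\theta'$. Averaging over coalitions gives

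$$
\tau J_\theta(\mathcal D)\le(1+\tau)J_{\theta'}(\mathcal D)+n\delta(P).
$$

Since $\rho=\tau/(1+\tau)$, this implies $J_{\theta'}(\mathcal D)\ge\rho J_\theta(\mathcal D)-n\delta(P)$.

We now use the recursion of [2], [4]. By (5), for $k<K$,

$$
J_k([k-1])\ge L'+J_k([k])\ge L'+\rho J_{k+1}([k])-n\delta(P),
$$

and $J_K([K-1])\ge L'$. Since $C(P)\le\log(1+P)$,

$$
n\log(1+P)\ge J_1(\emptyset)\ge L'(1+\rho+\dots+\rho^{K-1})-Kn\delta(P).
$$

Hence $d_{\rm PIR}\le d^*$. ∎

### B. The Request Structure

We adapt the structure of the scheme in [3] to $N+T$ *positions*. Positions $1,\dots,T$ are simulated by the channel. The other $N$ positions are the servers.

We describe one frame. Frames are repeated independently, and every file is encoded across frames with the same code. In a frame, file $k$ contributes a vector $x_k$ of length $\kappa$, where $K\kappa\le M$.

Let $\mathbb G$ be an abelian group with a reference probability law, to be specified. A *request of type* $S$, for nonempty $S\subseteq[K]$, is a family of vectors $a_k\in\mathbb G^\kappa$, $k\in S$. Its *value* is $\sum_{k\in S}a_k^{\mathsf T}x_k$. Each position handles

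$$
n_s=T^{K-s}N^{s-1}
$$

requests of each type of size $s$, in a fixed order and at one slot each.

*Simulated positions.* These are served first, with no queries. For a request of type $S$, server 1 sends a scaled copy of $x_k$ on the $k$th group of $\kappa$ antennas for each $k\in S$. The fading determines the vectors $a_k$, and the user observes the value in noise. In both constructions below, the entries of these vectors are independent, have the reference law, and are independent of the files.

*Server positions.* The user sends the vectors, and the server transmits the value on one antenna.

To choose these vectors, fix an integer $(N+T)\times T$ matrix $G$ whose first $T$ rows form the identity and whose $T\times T$ minors are all nonzero. For $T=1$, take all entries equal to one. In general such a matrix exists because the product of the minors is a nonzero polynomial in the free entries.

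For each nonempty $S\not\ni\theta$, and each of the $N+T$ cyclic intervals $\mathcal I$ of $T$ positions, form $T^{K-1-|S|}N^{|S|-1}$ *bundles*. A bundle contains one request at each position. That request has type $S$ at positions in $\mathcal I$, and type $S\cup\{\theta\}$ elsewhere.

Each position lies in $T$ intervals and outside $N$ of them. So these bundles use exactly $n_{|S|}$ requests of type $S$ and $n_{|S|+1}$ of type $S\cup\{\theta\}$ at each position. The bundles therefore partition all requests other than those of type $\{\theta\}$.

Within a bundle, for $k\in S$, the user sets the vector at position $i$ to

$$
a_k^{(i)}=\sum_{j=1}^TG_{ij}\,a_k^{(j)}. \tag{10}
$$

All vectors $a_\theta$ at server positions are drawn afresh from the reference law.

*Privacy.* We use two choices of $\mathbb G$:

- $T=1$ and $\mathbb G=\mathbb C$, with the law $\mathcal{CN}(0,1)$. Then (10) is repetition.
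- Any $T$ and $\mathbb G=\mathbb C/\mathbb Z[\mathrm j]$, with the uniform law. A nonsingular integer matrix is a surjective homomorphism of $\mathbb G^T$, so it preserves the uniform law.

In both cases, all entries seen by any $T$ servers are independent, have the reference law, and are independent of the files. The number and order of requests of each type do not depend on $\theta$. Privacy is therefore exact.

*Cancellation.* In a bundle, for each $i\notin\mathcal I$ there are integers $\Delta\neq0$ and $c_{i'}$ such that the rows of $G$ satisfy

$$
\Delta G_i=\sum_{i'\in\mathcal I}c_{i'}G_{i'} .
$$

These integers depend only on $G$, $\mathcal I$ and $i$. The corresponding combination of values cancels every undesired file and leaves $\Delta\,a_\theta^{\mathsf T}x_\theta$.

Thus each request whose type contains $\theta$ yields one noisy equation in $x_\theta$ alone. The vectors $a_\theta$ in these equations are independent. The numbers of equations and of slots per frame are

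$$
\nu=(N+T)\sum_{s=1}^K\binom{K-1}{s-1}n_s=(N+T)^K,
$$

$$
n_{\rm f}=(N+T)\sum_{s=1}^K\binom Ksn_s=\frac{N+T}{N}\big[(N+T)^K-T^K\big].
$$

Their ratio is $\nu/n_{\rm f}=(1-\rho)/(1-\rho^K)=d^*$.

### C. Proof of Theorem 3(a)

Take $\mathbb G=\mathbb C$ and $\kappa=\nu$. Use codewords with average energy at most $P/K$ per frame. At a simulated position the $x_k$ are sent unscaled, and $a_k$ is the fading vector of the $k$th antenna group. At a server position the user divides the output by the fading gain. The request entries have unit variance and are independent of the files, so the average power in each type of slot is at most $P$.

After cancellation, with $\Delta=1$, the user has

$$
\mathbf u=\mathbf Fx_\theta+\mathbf e .
$$

The $\nu\times\nu$ matrix $\mathbf F$ has independent $\mathcal{CN}(0,1)$ entries. Given the fading, $\mathbf e$ is Gaussian and independent of the files, with a nonsingular covariance $\Sigma$ that does not depend on $P$. The user knows $\mathbf F$ and $\Sigma$.

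The trace of $\Sigma$ is bounded by a constant times one plus a sum of reciprocals of exponential variables. Hence $\mathbb E\log\operatorname{tr}\Sigma<\infty$. The frames form a memoryless channel whose law is the same for every $\theta$. Gaussian coding on it achieves at least

$$
\mathbb E\log\det\Big(\frac{P}{K\nu}\mathbf F\mathbf F^\dagger\Big)-\nu\,\mathbb E\log\operatorname{tr}\Sigma=\nu\log P-O(1)
$$

nats per frame. Dividing by $n_{\rm f}$ gives $d_{\rm PIR}\ge d^*$. ∎

### D. Proof of Theorem 3(b)

Assume $\kappa=\lfloor M/K\rfloor\ge1$, and take $\mathbb G=\mathbb C/\mathbb Z[\mathrm j]$. Fix $0<\mu<\nu/(\kappa+2\nu)$ and put $b=\lfloor P^\mu\rfloor$. Let $x_k\in\{0,\dots,b-1\}^\kappa$. Values are well defined in $\mathbb G$ because the $x_k$ are integer vectors.

At a simulated position, the server scales the $x_k$ by $\sqrt{P/M}/b$. The user undoes this scaling, multiplies by $\log P$, and reduces modulo $\mathbb Z[\mathrm j]$. The result is the noisy value of the request with vectors $(\log P)\mathbf h^{(k)}\bmod\mathbb Z[\mathrm j]$, where $\mathbf h^{(k)}$ is the fading on the $k$th antenna group.

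As $P\to\infty$, the law of these vectors tends to the uniform law in total variation. By maximal coupling, the user draws exactly uniform vectors $a_k$ that agree with them with probability $1-o(1)$. The user always forms its queries from the $a_k$. If any disagreement occurs, it privately marks the frame as erased. Privacy thus remains exact.

At a server position, the server sends $\sqrt P$ times the representative of the value in the centered unit square. The user divides by $\sqrt P$ and by the fading gain.

Put $\omega=b\log^2P/\sqrt P$. With probability $1-o(1)$, the frame is not erased and every noise term has modulus at most $\omega$. In that event, each of the $\nu$ equations $\Delta\,a_\theta^{\mathsf T}x_\theta$ is known to within $c_0\omega$, where $c_0$ depends only on $G$.

For an integer vector $x'\ne x_\theta$, the $\nu$ quantities $\Delta\,a_\theta^{\mathsf T}(x'-x_\theta)$ are independent and uniform on $\mathbb G$. The probability that some $x'\neq x_\theta$ makes all of them lie within $2c_0\omega$ of zero is therefore at most

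$$
b^\kappa(4\pi c_0^2\omega^2)^\nu=P^{\mu\kappa-(1-2\mu)\nu+o(1)}\to0 .
$$

So the user recovers $x_\theta$ with probability $1-o(1)$ as $P\to\infty$.

For fixed $P$, the map from $x_\theta$ to its estimate, or to an erasure, is a discrete memoryless channel that does not depend on the other files. By Fano's inequality, a uniform input gives mutual information at least $(1-o(1))\kappa\log b-\log 2$, for each $\theta$. Random coding gives one outer code that is reliable at such rates for all $K$ indices. Hence $d_{\rm PIR}\ge\mu\kappa/n_{\rm f}$. Letting $\mu\uparrow\nu/(\kappa+2\nu)$ proves (b). ∎

## VIII. Scaling Law Development

### A. Lower Bound in Theorem 4

Let $M\le K$. In each frame, take $M$ coded symbols from each file. For $j\in[K]$, let $x^{(j)}\in\mathbb C^M$ contain one symbol from each of the files $j,\dots,j+M-1$ (mod $K$), using every symbol once.

The server first sends $x^{(1)},\dots,x^{(K)}$ in $K$ slots. The user observes $y_j=\mathbf h_j^{\mathsf T}x^{(j)}+\zeta_j$. It reports vectors $\tilde{\mathbf h}_j$, obtained from the $\mathbf h_j$ by reversing the sign of every entry that multiplied a symbol of file $\theta$. These vectors are independent $\mathcal{CN}(0,\mathbf I)$ for every $\theta$, and are independent of the files. So the protocol is private.

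In $M$ further slots, the server sends

$$
\sum_{j=1}^Ke^{2\pi\mathrm j\,lj/K}\,\tilde{\mathbf h}_j^{\mathsf T}x^{(j)},\qquad l=0,\dots,M-1 .
$$

The user subtracts these from the same combinations of the $y_j$. What remains is a noisy linear system in the $M$ symbols of file $\theta$. Its matrix is a nonsingular Vandermonde matrix times a diagonal matrix of doubled fading gains.

The power and rate calculations of Section VII-C apply, and give $M\log P-O(1)$ nats in $K+M$ slots.

### B. Upper Bound in Theorem 4

Use the virtual receiver with $m=M$, so that $Z_t$ consists of an $M\times M$ fading matrix $\mathbf G_t$ and a vector $\mathbf z_t=\mathbf G_tX_t+\boldsymbol\zeta'_t$. Subtracting $\mathbf h_t^{\mathsf T}\mathbf G_t^{-1}\mathbf z_t$ from $y_t$ leaves only noise. Hence, for any past information $S$,

$$
I(X_t;Y_t|Z_t,S)\le c_M:=\mathbb E\log\big(1+\|\mathbf h_t^{\mathsf T}\mathbf G_t^{-1}\|^2\big)<\infty. \tag{11}
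$$

By (6), Fact 1 and (11),

$$
I(A;B_n,Z^n)\le\sum_tI(X_t;Z_t|Q^t,Z^{t-1})+nc_M\le I(A;V)+nc_M .
$$

Thus $I(A;B_n|V)\le nc_M$. Taking $\theta=k$ and using (5), we get $I(W_k;V)\ge L'-nc_M$. By privacy, this holds for every $k$ whichever index is desired.

Now take $\theta=1$. Independence of the files gives

$$
I(A;V|W_1)\ge\sum_{k\ge2}I(W_k;V)\ge(K-1)(L'-nc_M).
$$

On the other hand, (6), (11) and Facts 1 and 2 give

$$
I(A;V|W_1)\le MJ_1(\{1\})+nc_M .
$$

Combining these with (4) and (5),

$$
n\log(1+P)\ge L'+J_1(\{1\})\ge\frac{K+M-1}{M}L'-\frac{K}{M}nc_M .
$$

This is the claimed upper bound.

The two bounds give the limit in Theorem 4 along $M\le K$. For $M>K$, using only $K$ antennas gives $d_{\rm PIR}\ge1/2$, while Theorem 3 gives $d_{\rm PIR}\le1/(2-2^{1-K})\to1/2$. ∎

## IX. Concluding Remarks

With interaction, noisy links are worth $T$ additional servers in both regimes that we have characterized. In particular, private retrieval from one server need not cost $K$ times as much as ordinary retrieval.

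Several questions remain. We have not determined the capacity per unit cost at finite $K$, where our bounds differ by a factor $1+O(K^{-1/2})$, nor the capacity at a fixed SNR. For $T\ge2$, the degrees of freedom are determined only as $M\to\infty$.

The schemes also rely on the model in specific ways. The scheme of Theorem 2 uses bandwidth and query length exponential in $KL$, so it identifies a limit on energy and is not a practical design. The fading schemes use continuous-valued queries and require that the servers cannot measure the fading themselves. Understanding the tradeoff among energy, bandwidth and upload is a natural next step.

## Appendix: Proof of Lemma 3

We choose a random resolution for each input. We then show that the entropy of the quantized inputs, plus the logarithms of the resolutions, bounds the virtual receiver's information from below and the user's from above.

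Sums are over $t\in\mathcal S$ unless indicated otherwise. Each $O(n)$ term has a constant that depends only on $M$. Write

$$
F=(W_{\mathcal D},Q_{\mathcal S}),\qquad X=X_{\mathcal S},\qquad Z_t=(\mathbf g_t,z_t),\qquad z_t=\mathbf g_t^{\mathsf T}X_t+\zeta_t' .
$$

The variables $(\mathbf g_t,\zeta'_t)$ are independent of the whole execution of the protocol. We have

$$
I(A_{\mathcal T};V|W_{\mathcal D})=I(A_{\mathcal T};Q_{\mathcal S}|W_{\mathcal D})+\Xi, \tag{12}
$$

where

$$
\Xi=h(z_{\mathcal S}|\mathbf g_{\mathcal S},F)-|\mathcal S|\log\pi e\le n\log(1+P).
$$

*Step 1: the virtual receiver.* Let $\mu_F$ be the conditional law of $X$ given $F$. The conditional density of $z_{\mathcal S}$ given $(\mathbf g_{\mathcal S},F)$ is

$$
\int\prod_t\pi^{-1}e^{-|z_t-\mathbf g_t^{\mathsf T}x_t'|^2}\,\mu_F(dx').
$$

Apply Jensen's inequality to the average over $(\mathbf g_t,\zeta_t')$, using $\mathbb E\,e^{-|u|^2}=1/(1+\sigma^2)$ for $u\sim\mathcal{CN}(0,\sigma^2)$. This gives

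$$
\Xi\ge-\mathbb E\log\int\phi(X,x')\,\mu_F(dx')-n,\qquad\phi(x,x')=\prod_t\frac1{2+\|x_t-x_t'\|^2}.
$$

Given $(X,F)$, draw $X'$ from the law $\lambda(dx')\propto\phi(X,x')\mu_F(dx')$, conditionally independently of everything else. Then

$$
-\log\int\phi\,d\mu_F=D(\lambda\|\mu_F)-\int\log\phi\,d\lambda .
$$

Also $\mathbb E\,D(\lambda\|\mu_F)\ge I(X;X'|F)$, because $\mu_F$ does not depend on $X$.

Let $\ell_t$ be the least integer with $4^{\ell_t}\ge2+\|X_t-X_t'\|^2$. Put $r_t=2^{\ell_t}$ and $r=(r_t)_{t\in\mathcal S}$. We obtain

$$
\Xi\ge I(X;X'|F)+\sum_t\mathbb E\log r_t^2-O(n). \tag{13}
$$

In particular, $\sum_t\mathbb E\,\ell_t=O(n\log P)$ for $P\ge 2$. A nonnegative integer variable satisfies $H(\ell_t)\le1+\log(1+\mathbb E\,\ell_t)$. By concavity,

$$
H(r)\le n\cdot O(\log\log P). \tag{14}
$$

*Step 2: quantization.* Let $\bar X_t$ be $X_t$ rounded to the nearest point of $r_t\mathbb Z[\mathrm j]^M$. Then $\|X_t-\bar X_t\|^2\le Mr_t^2/2$. The vectors $\bar X_t/r_t$ have finite second moments, and hence finite entropy.

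Since $\|X_t-X'_t\|<r_t$, each real coordinate of $\bar X_t$ has at most three possible values given $(X_t',r_t)$. Therefore

$$
H(\bar X|F,r)\le I(X;X'|F,r)+nM\log9\le I(X;X'|F)+H(r)+O(n). \tag{15}
$$

*Step 3: the user.* Put $\mathcal B_t=(B_t,W_{\mathcal D})$. For $t\in\mathcal S$,

$$
\begin{aligned}
i_t(\mathcal D)&=h(y_t|\mathbf h_t,\mathcal B_{t-1})-\log\pi e\\
&\le I(r;Y_t|\mathcal B_{t-1})+I(\bar X_t;Y_t|\mathcal B_{t-1},r)+h(y_t-\mathbf h_t^{\mathsf T}\bar X_t\,|\,r_t)-\log\pi e .
\end{aligned}
$$

The variable $(y_t-\mathbf h_t^{\mathsf T}\bar X_t)/r_t$ has second moment at most $M^2+2$. This follows from the Cauchy–Schwarz inequality and needs no independence. So the last two terms total at most $\mathbb E\log r_t^2+\log(M^2+2)$. The first terms sum over $t$ to at most $H(r)$. Hence

$$
\sum_ti_t(\mathcal D)\le\sum_tI(\bar X_t;Y_t|\mathcal B_{t-1},r)+\sum_t\mathbb E\log r_t^2+H(r)+O(n). \tag{16}
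$$

It remains to bound the first sum on the right. Let $\bar X_t$ be constant for $t\notin\mathcal S$, and define $\Psi_t=H(\bar X^t|\mathcal B_t,r)$. For every $t\in[n]$,

$$
\Psi_t\le\Psi_{t-1}+H(\bar X_t|\bar X^{t-1},\mathcal B_{t-1},r)-I(\bar X_t;Y_t|\mathcal B_{t-1},r).
$$

Since $\Psi_0=0$ and $\Psi_n\ge0$,

$$
\begin{aligned}
\sum_tI(\bar X_t;Y_t|\mathcal B_{t-1},r)&\le\sum_tH(\bar X_t|\bar X^{t-1},Q_{\mathcal S}^t,W_{\mathcal D},r)\\
&=\sum_tI(A_{\mathcal T};\bar X_t|\bar X^{t-1},Q_{\mathcal S}^t,W_{\mathcal D},r)\\
&\le I(A_{\mathcal T};\bar X,Q_{\mathcal S},r|W_{\mathcal D})\\
&\le I(A_{\mathcal T};Q_{\mathcal S}|W_{\mathcal D})+H(r)+H(\bar X|F,r).
\end{aligned} \tag{17}
$$

The first step also uses that $Q^t_{\mathcal S}$ is a function of $B_{t-1}$. The second holds because $\bar X_t$ is a function of $(A_{\mathcal T},Q^t_{\mathcal S},r)$. The last two steps use the chain rule.

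Substituting (17) and (15) into (16), and then applying (13) and (12), gives

$$
\sum_ti_t(\mathcal D)\le I(A_{\mathcal T};V|W_{\mathcal D})+3H(r)+O(n).
$$

The lemma now follows from (14). ∎
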